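\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\DB}{\mathbf{DB}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Divisor braid groups for all colour schemes]{Divisor Braid Groups for All Colour Schemes:\\ Structure, Lower Central Series and Homotopy Groups of the Sphere}
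\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divisor braid is a braid on a surface whose strands are coloured, and may pass through one another unless their colours are adjacent in a given graph. B\"okstedt and Rom\~ao determined the resulting groups when every colour is used at least twice. We remove this hypothesis, for closed orientable surfaces of every genus. In positive genus, a divisor braid group is an explicit central extension of the product of a free abelian group with an inverse limit of ordinary pure braid groups. On the sphere, the comparison with the inverse limit has a kernel and a cokernel, and we identify both as cohomotopy groups of a clique complex. For example, when $n\geq4$, killing $n$ disjoint standard generators in the pure braid group of the sphere on $2n$ strands produces a group with centre $\pi_n(\Sp^2)\times\Z/2$. We deduce that all divisor braid groups are residually nilpotent, and we list those whose lower central series stops.
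\end{abstract}

\maketitle

\section*{Introduction}

Two familiar spaces parametrise finite collections of points on a surface. In the configuration space every collision is forbidden, and the fundamental group is a braid group. In the symmetric power every collision is allowed, and the fundamental group is abelian as soon as there are two points. Between them lie the spaces where only some collisions are forbidden. These include the complements of graphic hyperplane arrangements, and they govern the fundamental groups of moduli spaces of vortices with toric targets~\cite{BR}. Our aim is to determine their fundamental groups.

\subsection*{Divisor braid groups}
Let $\Sigma$ be a closed connected oriented surface of genus $g$, and put $H=H_1(\Sigma;\Z)$. The following groups were introduced by B\"okstedt and Rom\~ao~\cite{BR}.

\begin{definition}
A \emph{colour scheme} is a finite simple graph $\Gamma$, whose vertices $v\in V$ are called colours, together with integers $k_v\geq1$. Its \emph{divisor braid group} $\DB_k(\Sigma,\Gamma)$ is the fundamental group of
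\[
C_k(\Sigma,\Gamma)=\Big\{(D_v)\in\prod_{v\in V}\Sym^{k_v}\Sigma\ \Big|\ D_u\cap D_v=\varnothing\text{ for every edge }\{u,v\}\Big\}.
\]
When all the $k_v$ equal $1$, we write $F_\Gamma(\Sigma)$ for this space and $\PB_\Gamma(\Sigma)$ for this group.
\end{definition}

Thus $\PB_\Gamma(\Sigma)$ is the quotient of the pure braid group $\PB_V(\Sigma)$ by the standard elements $A_{uv}$ for which $\{u,v\}$ is not an edge. The groups $\DB_k(\Sigma,\Gamma)$ are computed in~\cite{BR} under the assumption that $k_v\geq2$ for all $v$. They are then central extensions of $H^V$. The problem that we solve is to describe them without any assumption on $k$.

\subsection*{Methods}
A \emph{clique} of $\Gamma$ is a non-empty set of pairwise adjacent vertices. The cliques form a simplicial complex $\Delta(\Gamma)$. Each clique $K$ gives a map from $F_\Gamma(\Sigma)$ to the ordinary configuration space $F_K(\Sigma)$. Our main tool is the induced map to the \emph{homotopy} limit of these spaces. We prove that it is an isomorphism on fundamental groups, for every surface (Theorem~\ref{thm:holim}). In positive genus the $F_K(\Sigma)$ are aspherical, and the homotopy limit only sees their fundamental groups. On the sphere, it also sees the higher homotopy groups of the rotation group.

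Colours used more than once are treated by a commutation argument. Two points of the same colour move independently, and they can also be exchanged. It follows that the motions of either point form an abelian normal subgroup, and then that its loops around the other points are central.

\subsection*{Results}
Let $\Gamma_1$ be the subgraph spanned by the colours with $k_v=1$, and let $V_2$ be the set of the other colours. We show that $\DB_k(\Sigma,\Gamma)$ is a central extension of $\PB_{\Gamma_1}(\Sigma)\times H^{V_2}$, and we compute its kernel and its class (Theorem~\ref{thm:central}). This reduces the problem to the groups $\PB_\Gamma(\Sigma)$, for which we obtain the following.
\begin{itemize}
\item If $g\geq1$, then $\PB_\Gamma(\Sigma)\cong\varprojlim_{K\in\Delta(\Gamma)}\PB_K(\Sigma)$; see Corollary~\ref{cor:aspherical}.
\item If $g=0$, there is an exact sequence
\[
0\to\pi_1\Map(|\Delta(\Gamma)|,\Sp^3)\to\PB_\Gamma(\Sp^2)\to L_\Gamma/T_\Gamma\to[\,|\Delta(\Gamma)|,\Sp^3\,]\to1,
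\]
whose first term is central. Here $L_\Gamma$ is an inverse limit of framed pure braid groups, and $T_\Gamma$ is generated by the twists of the framings; see Theorem~\ref{thm:sphere}.
\end{itemize}
In particular, no description of these groups can avoid the homotopy groups of spheres. For $n\geq4$, Theorem~\ref{thm:centre} states that the group
\[
\PB_{2n}(\Sp^2)\big/\langle\!\langle A_{1,2},A_{3,4},\dots,A_{2n-1,2n}\rangle\!\rangle
\]
has centre $\pi_n(\Sp^2)\times\Z/2$, and that this centre contains all of its torsion.

We then study the lower central series, given by $\gamma_1G=G$ and $\gamma_{i+1}G=[G,\gamma_iG]$. It \emph{stops} if two consecutive terms agree. Every divisor braid group turns out to be residually nilpotent, and Table~\ref{table} records when its series stops (Theorem~\ref{thm:LCS}).

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
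\hline
Genus & The series stops exactly when & In that case $\gamma_3=1$, and $\gamma_2$ is\\
\hline
$g=0$ & $\Gamma_1$ has no clique of size $4$ & $H^2(\Delta(\Gamma_1);\Z)$\\
\hline
$g=1$ & $\Gamma_1$ has no edge & the group $Z_k$ of \S\ref{sec:colours}\\
\hline
$g\geq2$ & $\Gamma_1$ has no vertex & the group $Z_k$ of \S\ref{sec:colours}\\
\hline
\end{tabular}
\medskip
\caption{The lower central series of $\DB_k(\Sigma,\Gamma)$.}
\label{table}
\end{table}

The closest earlier results are the following.
\begin{itemize}
\item B\"okstedt and Rom\~ao~\cite{BR} treat the case where $\Gamma_1$ is empty. Theorem~\ref{thm:central} recovers their central extension.
\item Berceanu, M\u{a}cinic, Papadima and Popescu~\cite{BMPP} compute the Malcev Lie algebra of $\PB_\Gamma(\Sigma)$, an invariant that does not detect torsion.
\item For the plane, Cohen and Falk~\cite{CF} embed $\PB_\Gamma(\C)$ into the product of the pure braid groups of the maximal cliques. Their theorem is contained in Corollary~\ref{cor:aspherical}, and Theorem~\ref{thm:sphere} shows that it fails on the sphere.
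\item Darn\'e, Palmer and Souli\'e~\cite{DPS} study when the lower central series stops for partitioned surface braid groups, of which divisor braid groups are quotients.
\item Wu~\cite{Wu} expresses $\pi_n(\Sp^2)$ as the centre of a group defined by iterated commutators. Other descriptions, involving braids, are due to Berrick, Cohen, Wong and Wu~\cite{BCWW} and to Mikhailov and Wu~\cite{MW}. Ellis and Mikhailov~\cite{EM} derive Wu's formula from cubes of spaces, and our use of cubes is close in spirit to theirs. The groups of Theorem~\ref{thm:centre} are fundamental groups of complements of diagonals in $(\C P^1)^{2n}$.
\end{itemize}

\section{General recollections}

We collect here the homotopy theory that we need. A map is \emph{$1$-connected} if all its homotopy fibres are non-empty and path-connected. Such a map is bijective on $\pi_0$ and surjective on $\pi_1$. These maps are stable under composition and under homotopy base change.

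\subsection{Homotopy limits over simplicial complexes}
Fix a finite set $V$. A \emph{complex} is a set $A$ of non-empty subsets of $V$ which is closed under taking non-empty subsets. For $K\subseteq V$, we write $\langle K\rangle$ for the complex of non-empty subsets of $K$, and $\partial K$ for the subcomplex of proper ones.

A \emph{diagram} $X$ consists of spaces $X_K$, for $\varnothing\neq K\subseteq V$, and compatible maps $X_K\to X_L$ for $L\subseteq K$. We denote by $X(A)$ the homotopy limit of $X$ over $A$. A point of $X(A)$ is a compatible family of maps $s_K\colon|A_{\supseteq K}|\to X_K$, for $K\in A$, where $|A_{\supseteq K}|\subseteq|A|$ is the realisation of the poset of faces containing $K$. For the empty complex, $X(A)$ is a point. The following properties are standard; see~\cite[Ch.~XI]{BK} or~\cite{MV}.

\begin{fact}\label{fact}
Let $X$ be a diagram, and let $A$ and $B$ be complexes.
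\begin{enumerate}
\item The map $X_K\to X(\langle K\rangle)$ is a weak equivalence.
\item $X(A\cup B)$ is the homotopy pullback of $X(A)\to X(A\cap B)\leftarrow X(B)$.
\item The functor $X\mapsto X(A)$ preserves homotopy fibre sequences. It sends the constant diagram with value $W$ to $\Map(|A|,W)$.
\item If $X$ is a diagram of pointed aspherical spaces, then $\pi_1X(A)=\varprojlim_A\pi_1X_K$, and $\pi_iX(A)=0$ for $i\geq2$.
\end{enumerate}
\end{fact}

The last assertion follows from the third, because the diagram of loop spaces is then homotopy discrete.

\subsection{The higher Blakers--Massey theorem}
We use this theorem only when all the $k_i$ equal $1$.

\begin{theorem}[{\cite[Th.~2.3]{Goodwillie}}]\label{thm:BM}
Let $I$ be a non-empty finite set. Let $(U_J)_{J\subseteq I}$ be a cube of spaces, with maps $U_J\to U_{J'}$ for $J'\subseteq J$, all of whose square faces are homotopy pushouts. Suppose that $U_I\to U_{I-\{i\}}$ is $k_i$-connected for each $i\in I$. Then $U_I\to\holim_{J\subsetneq I}U_J$ is $\big(1+\sum_i(k_i-1)\big)$-connected.
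\end{theorem}

\section{One strand of each colour}

In this section, $S$ is any connected surface without boundary. For use on the sphere, we allow the points to carry labels in a smooth fibre bundle $E\to S$ with non-empty connected fibres. Let $F_\Gamma(E)\subseteq E^V$ be the set of families whose images in $S$ are distinct at adjacent vertices. For $K\subseteq V$, let $X_K=F_K(E)$ be the space associated with the complete graph on $K$. The forgetful maps $X_K\to X_L$ are fibrations~\cite{FN}, and they define a diagram $X$. We base all spaces at the images of a fixed point of $X_V$.

Constant families define a map $F_\Gamma(E)\to X(\Delta(\Gamma))$. We prove the following result at the end of the section, after two lemmas.

\begin{theorem}\label{thm:holim}
The space $X(\Delta(\Gamma))$ is path-connected, and $F_\Gamma(E)\to X(\Delta(\Gamma))$ induces an isomorphism of fundamental groups.
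\end{theorem}

If $S$ is aspherical, then so are its configuration spaces~\cite{FN}. Taking $E=S$ and using Fact~\ref{fact}(4), we get:

\begin{corollary}\label{cor:aspherical}
If $S$ is neither the sphere nor the projective plane, then
\[
\PB_\Gamma(S)\cong\varprojlim_{K\in\Delta(\Gamma)}\PB_K(S).
\]
\end{corollary}

\subsection{Removing a face}
The first lemma is the two-dimensional case of an estimate that is familiar in embedding calculus; compare~\cite[Ch.~6]{MV}.

\begin{lemma}\label{lem:connected}
For all complexes $A\subseteq B$, the map $X(B)\to X(A)$ is $1$-connected. In particular, every $X(B)$ is path-connected.
\end{lemma}

\begin{proof}
By induction, we may assume that $B$ is obtained from $A$ by adding one face $K$. Then $B=A\cup\langle K\rangle$ and $A\cap\langle K\rangle=\partial K$. By Fact~\ref{fact}, it suffices to show that $X_K\to X(\partial K)$ is $1$-connected. If $|K|=1$, this says that $E$ is connected.

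Otherwise, choose $v\in K$ and put $I=K-\{v\}$. The space $X(\partial K)$ is the homotopy pullback of
\[
X_I\longrightarrow\holim_{J\subsetneq I}X_J\longleftarrow\holim_{J\subsetneq I}X_{J\cup\{v\}},
\]
where $J$ may be empty and $X_\varnothing$ is a point. Both $X_K$ and $X(\partial K)$ map to $X_I$. On homotopy fibres over a point $y\in X_I$, the map under study becomes
\[
U_I\longrightarrow\holim_{J\subsetneq I}U_J,
\]
where $U_J\subseteq E$ is the complement of the fibres through the $y_j$, for $j\in J$.

For distinct $i,j\notin J$, the open sets $U_{J\cup\{i\}}$ and $U_{J\cup\{j\}}$ have union $U_J$ and intersection $U_{J\cup\{i,j\}}$. So every square face of this cube is a homotopy pushout. Moreover, $U_I$ is the complement of a closed submanifold of codimension $2$ in the connected manifold $U_{I-\{i\}}$, so this inclusion is $1$-connected. We conclude by Theorem~\ref{thm:BM}. The last assertion is the case where $A$ is empty.
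\end{proof}

\subsection{Removing an edge}
For a pair $e=\{u,v\}\subseteq V$, let
\[
A_e=\langle V-\{u\}\rangle\cup\langle V-\{v\}\rangle
\]
be the complex of subsets not containing $e$, and let $N_e$ be the kernel of $\pi_1X_V\to\pi_1X(A_e)$.

\begin{lemma}\label{lem:edge}
For every complex $B$, the kernel of $\pi_1X(B)\to\pi_1X(B\cap A_e)$ is the image of $N_e$.
\end{lemma}

\begin{proof}
Consider the commutative diagram
\[
\begin{tikzcd}
X_V\ar[r]\ar[d]&X(B\cup A_e)\ar[r]\ar[d]&X(B)\ar[d]\\
X(A_e)\ar[r,equal]&X(A_e)\ar[r]&X(B\cap A_e),
\end{tikzcd}
\]
and let $\Phi\to\Phi'\to\Phi''$ be the induced maps between the vertical homotopy fibres. The right-hand square is a homotopy pullback, so $\Phi'\to\Phi''$ is a weak equivalence. The map $X_V\to X(B\cup A_e)$ is $1$-connected by Lemma~\ref{lem:connected}, hence so is its base change $\Phi\to\Phi'$. Therefore $\pi_1\Phi\to\pi_1\Phi''$ is surjective. The image of $\pi_1\Phi$ in $\pi_1X_V$ is $N_e$, and the image of $\pi_1\Phi''$ in $\pi_1X(B)$ is the kernel in the statement.
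\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holim}]
Connectedness is part of Lemma~\ref{lem:connected}. Consider
\[
\pi_1X_V\xrightarrow{\ \alpha\ }\pi_1F_\Gamma(E)\xrightarrow{\ \beta\ }\pi_1X(\Delta(\Gamma)).
\]
The map $\alpha$ is surjective, since $X_V$ is the complement in $F_\Gamma(E)$ of finitely many closed submanifolds of codimension $2$. The map $\beta\alpha$ is surjective by Lemma~\ref{lem:connected}.

The complex $\Delta(\Gamma)$ is obtained from $\langle V\rangle$ by intersecting successively with the $A_e$, where $e$ runs through the pairs that are not edges. By Lemma~\ref{lem:edge}, the kernel of $\beta\alpha$ is the product of the corresponding $N_e$. It remains to see that $\alpha$ kills each of them. As the forgetful maps are fibrations, $X(A_e)$ is weakly equivalent, under $X_V$, to the strict pullback
\[
X_{V-\{u\}}\times_{X_{V-\{u,v\}}}X_{V-\{v\}}.
\]
This is the space of configurations in which only $u$ and $v$ may collide. It is contained in $F_\Gamma(E)$ when $e$ is not an edge. Thus $\alpha(N_e)=1$, and $\beta$ is an isomorphism.
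\end{proof}

\section{Braids on the sphere}\label{sec:sphere}

We now take $S=\Sp^2=\C P^1$ and $E=\C^2-\{0\}$. Write $Y_\Gamma=F_\Gamma(E)$ and $Y_K=F_K(E)$, and denote their fundamental groups by $\tP_\Gamma$ and $\tP_K$. Put $\Delta=\Delta(\Gamma)$, and
\[
L_\Gamma=\varprojlim_{K\in\Delta}\tP_K,\qquad C_\Gamma=\pi_1\Map(|\Delta|,\Sp^3),
\]
the latter being based at a constant map. We identify $\Sp^3$ with $SU(2)$, so that the set $[\,|\Delta|,\Sp^3\,]$ of homotopy classes is a group.

The projection $Y_\Gamma\to F_\Gamma(\Sp^2)$ is a principal $(\C^*)^V$-bundle. Hence $\PB_\Gamma(\Sp^2)=\tP_\Gamma/T_\Gamma$, where $T_\Gamma$ is the central subgroup generated by the loops $t_v$ that multiply one vector $y_v$ by $e^{i\theta}$.

\begin{theorem}\label{thm:sphere}
The group $T_\Gamma$ embeds as a central subgroup of $L_\Gamma$, and there are exact sequences of groups
\begin{gather}
0\to C_\Gamma\to\tP_\Gamma\to L_\Gamma\to[\,|\Delta|,\Sp^3\,]\to1,\label{eq:framed}\\
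0\to C_\Gamma\to\PB_\Gamma(\Sp^2)\to L_\Gamma/T_\Gamma\to[\,|\Delta|,\Sp^3\,]\to1.\label{eq:unframed}
\end{gather}
In both of them, the image of $C_\Gamma$ is central.
\end{theorem}

\subsection{Framed configurations}

\begin{lemma}\label{lem:framed}
Let $|K|=m+1$. The group $SU(2)$ acts freely on $Y_K$, with aspherical quotient. The fundamental group of this quotient is $\tP_K\cong\Z^m\times\PB_m(\C)$.
\end{lemma}

\begin{proof}
There is a unique element of $SU(2)$ sending the first vector to a positive multiple of $(1,0)$. The other vectors can then be written $\lambda_i(z_i,1)$, with $\lambda_i\neq0$ and the $z_i$ distinct. Thus $Y_K\cong SU(2)\times\mathbb R_{>0}\times(\C^*)^m\times F_m(\C)$, equivariantly.
\end{proof}

For an edge $e=\{u,v\}$, let $d_e\colon\tP_\Gamma\to\Z$ be the winding number of $\det(y_u,y_v)$. It factors through $\tP_e$, hence through $L_\Gamma$.

\begin{lemma}\label{lem:twists}
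The $d_e$ are jointly injective on $T_\Gamma$. In particular, $T_\Gamma$ injects into $L_\Gamma$, and $T_\Gamma\cap\gamma_2\tP_\Gamma=1$.
\end{lemma}

\begin{proof}
Since $Y_\Gamma$ is a product over the components of $\Gamma$, we may assume that $\Gamma$ is connected. Let $t=\prod t_v^{m_v}$, so that $d_{\{u,v\}}(t)=m_u+m_v$. Suppose that these numbers all vanish. Then either every $m_v$ is zero, or $\Gamma$ is bipartite and $m_v$ takes values $c$ and $-c$ on the two parts. In the second case, move the base point to the configuration equal to $(1,0)$ on the first part and to $(0,1)$ on the second. The loop $t$ becomes the orbit of the loop $\operatorname{diag}(e^{ic\theta},e^{-ic\theta})$ in the simply connected group $SU(2)$. Hence $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $B_K=E\Sp^3\times_{\Sp^3}Y_K$. We have homotopy fibre sequences $\Sp^3\to Y_K\to B_K\to B\Sp^3$, natural in $K$. Taking homotopy limits over $\Delta$, we obtain a homotopy fibre sequence
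\begin{equation}\label{eq:fibre}
\Map(|\Delta|,\Sp^3)\to Y(\Delta)\to B(\Delta)\to\Map(|\Delta|,B\Sp^3).
\end{equation}
By Lemma~\ref{lem:framed} and Fact~\ref{fact}(4), we have $\pi_1B(\Delta)=L_\Gamma$ and $\pi_2B(\Delta)=0$. By Theorem~\ref{thm:holim}, the space $Y(\Delta)$ is connected, with fundamental group $\tP_\Gamma$. The long exact sequence of~\eqref{eq:fibre} is then~\eqref{eq:framed}.

The topological group $\Map(|\Delta|,\Sp^3)$ acts on $Y(\Delta)$ by pointwise multiplication, and the first map of~\eqref{eq:fibre} is an orbit map. An orbit map always has central image on fundamental groups, so $C_\Gamma$ is central.

Finally, the image of $T_\Gamma$ is central in each $\tP_K$, hence in $L_\Gamma$. By Lemma~\ref{lem:twists}, it meets $C_\Gamma$ trivially. Dividing~\eqref{eq:framed} by $T_\Gamma$ gives~\eqref{eq:unframed}.
\end{proof}

\begin{remark}\label{rk:any}
The barycentric subdivision of a finite simplicial complex is the clique complex of its $1$-skeleton. So $|\Delta|$ can be any finite polyhedron.
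\end{remark}

\subsection{Homotopy groups as centres}
Let $O_n$ be the graph on $\{1,\dots,2n\}$ whose edges are all the pairs except $\{1,2\},\{3,4\},\dots,\{2n-1,2n\}$. Its maximal cliques are obtained by choosing one element from each of these $n$ pairs, and $|\Delta(O_n)|\cong\Sp^{n-1}$.

\begin{theorem}\label{thm:centre}
For $n\geq4$, the centre of $\PB_{O_n}(\Sp^2)$ is isomorphic to $\pi_n(\Sp^2)\times\Z/2$. It is also the set of elements of finite order.
\end{theorem}

\begin{proof}
Write $\Gamma=O_n$. Since $\Map(\Sp^{n-1},\Sp^3)\cong\Sp^3\times\Omega^{n-1}\Sp^3$, we have $C_\Gamma\cong\pi_n(\Sp^3)\cong\pi_n(\Sp^2)$. This group is finite, by Serre's theorem.

For $|K|\geq3$, put $M_K=F_K(\Sp^2)/PGL_2(\C)\cong F_{|K|-3}(\C-\{0,1\})$. This space is aspherical, and $\pi_1M_K$ is an iterated extension of non-abelian free groups. So $\pi_1M_K$ is torsion-free and has trivial centre. The map $Y_K\to M_K$ is a principal bundle for the group $(SL_2(\C)\times(\C^*)^K)/\{\pm1\}$. Hence the kernel of $\tP_K\to\pi_1M_K$ is
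\[
\Lambda_K=\Z^K+\Z\cdot(\tfrac12,\dots,\tfrac12)\subset\Q^K,
\]
where $t_v$ corresponds to the basis vector indexed by $v$. If $L\subseteq K$ and $|L|\geq3$, the map $\Lambda_K\to\Lambda_L$ is the restriction of coordinates.

Let $Z$ be the kernel of $\PB_\Gamma(\Sp^2)\to\prod_K\pi_1M_K$, where $K$ runs through the maximal cliques. Each component of this map is surjective, so $Z$ contains all central elements and all elements of finite order. It also contains $C_\Gamma$. We claim that $C_\Gamma$ has index at most $2$ in $Z$.

Lift an element of $Z$ to $\tP_\Gamma$, and let $\lambda_K\in\Lambda_K$ be its images, for $K$ maximal. Two maximal cliques containing a vertex $v$ can be joined by a chain of maximal cliques containing $v$, in which consecutive terms share $n-1\geq3$ vertices. So $\lambda_K(v)$ does not depend on $K$, and the $\lambda_K$ are the restrictions of a single $\lambda\in(\frac12\Z)^V$. The values of $\lambda$ at adjacent vertices are congruent modulo $\Z$. As $\Gamma$ is connected, $\lambda$ lies in $\Z^V+\Z\cdot(\frac12,\dots,\frac12)$. Thus the image of $Z$ in $L_\Gamma/T_\Gamma$ has order at most $2$, and the claim follows from~\eqref{eq:unframed}.

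Let $\rho\in\PB_\Gamma(\Sp^2)$ be the image of the generator of $\pi_1SO(3)$ under the orbit map. It is central, it lies in $Z$, and $\rho^2=1$. For a clique $K$ of size $3$, the orbit map $SO(3)\to F_K(\Sp^2)$ is a homotopy equivalence. So $\rho$ survives in $\PB_K(\Sp^2)$, whereas $C_\Gamma$ maps trivially to this group. Therefore $Z=C_\Gamma\times\langle\rho\rangle$. This subgroup is finite and central, which proves both assertions.
\end{proof}

\section{Colours with several strands}\label{sec:colours}

We return to an arbitrary colour scheme on the closed surface $\Sigma$, on which we choose a complex structure. Let $V_1$ be the vertex set of $\Gamma_1$, and let $\mathcal E$ be the set of edges of $\Gamma$ having an endpoint in $V_2$. The space $C=C_k(\Sigma,\Gamma)$ is obtained from the complex manifold
\[
\overline C=F_{\Gamma_1}(\Sigma)\times\prod_{v\in V_2}\Sym^{k_v}\Sigma
\]
by removing the irreducible hypersurfaces $R_e=\{D_u\cap D_v\neq\varnothing\}$, for $e=\{u,v\}\in\mathcal E$. We have $\pi_1\overline C=\PB_{\Gamma_1}(\Sigma)\times H^{V_2}$.

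Let $(b_e)$ be the basis of $\Z^{\mathcal E}$. For $v\in V$, put
\[
r_v=\sum_{u\,:\,\{u,v\}\in\mathcal E}k_u\,b_{\{u,v\}}.
\]
We define $Z_k$ to be the quotient of $\Z^{\mathcal E}$ by the following elements:
\begin{itemize}
\item the $r_v$, for $v\in V_2$;
\item if $g=0$, also $\sum_{v\in W_+}r_v-\sum_{v\in W_-}r_v$, for each bipartite component of $\Gamma_1$ with parts $W_+$ and $W_-$. An isolated vertex of $\Gamma_1$ counts as a bipartite component.
\end{itemize}

\begin{theorem}\label{thm:central}
There is a central extension
\[
0\to Z_k\to\DB_k(\Sigma,\Gamma)\to\PB_{\Gamma_1}(\Sigma)\times H^{V_2}\to1,
\]
in which $b_e$ is sent to a meridian of $R_e$. Up to the usual choice of sign, its class is the unique one that pulls back to $\sum_e[R_e]\otimes b_e\in H^2(\overline C;Z_k)$.
\end{theorem}

\subsection{Meridians and spherical classes}

\begin{lemma}\label{lem:meridian}
For each $e\in\mathcal E$, the meridians of $R_e$ are central in $\pi_1C$.
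\end{lemma}

\begin{proof}
Let $n=\sum k_v$, and choose a base configuration of $n$ distinct points $x_1,\dots,x_n$. The configurations of distinct points form the complement of a hypersurface in $C$, so $\pi_1C$ is generated by colour-preserving braids. These are generated by pure braids and by half-twists exchanging two points of the same colour. Such a half-twist is trivial in $\pi_1C$, because the second symmetric power of a disc is contractible. So the natural map $p\colon\PB_n(\Sigma)\to\pi_1C$ is surjective.

Let $\Pi_i\subseteq\PB_n(\Sigma)$ be the subgroup of braids in which only $x_i$ moves. It is the kernel of the map forgetting $x_i$, so $p(\Pi_i)$ is normal in $\pi_1C$. Write $e=\{u,v\}$ with $k_v\geq2$, and let $x_i$ and $x_j$ be two points of colour $v$. Let $U$ be the complement in $\Sigma$ of the other $n-2$ points. Letting $x_i$ and $x_j$ vary defines a map $U\times U\to C$. It sends the two factors of $\pi_1(U\times U)$ onto $p(\Pi_i)$ and $p(\Pi_j)$, which therefore commute with each other. Since this map is symmetric and $U$ is connected, these two subgroups are also conjugate. Being normal, they are equal. So $p(\Pi_i)$ is abelian.

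Now let $x_h$ have colour $u$, and let $A_{ih}\in\Pi_i$ be a simple loop of $x_i$ around $x_h$. Any pure braid acts on $\Pi_i$ through an orientation-preserving homeomorphism fixing each marked point. It therefore conjugates $A_{ih}$ to a $\Pi_i$-conjugate of $A_{ih}$. As $p(\Pi_i)$ is abelian, the meridian $p(A_{ih})$ is central. All positive meridians of the irreducible hypersurface $R_e$ are conjugate, so they coincide.
\end{proof}

For $m\geq2$, let $\eta\in H^2(\Sym^m\Sigma)$ be the class of the hypersurface of divisors containing a given point. Evaluation of $\eta$ and the map to the Jacobian give an isomorphism~\cite{Macdonald}
\begin{equation}\label{eq:macdonald}
H_2(\Sym^m\Sigma)\cong\Z\oplus\Lambda^2H.
\end{equation}

\begin{lemma}\label{lem:spheres}
The cokernel of the map $\pi_2\overline C\to\Z^{\mathcal E}$ given by the intersection numbers with the $R_e$ is $Z_k$.
\end{lemma}

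\begin{proof}
We examine the factors of $\overline C$ separately. Let $v\in V_2$. By Hopf's exact sequence $\pi_2\to H_2\to H_2(\pi_1)$, the spherical classes in $H_2(\Sym^{k_v}\Sigma)$ form the summand $\Z$ of~\eqref{eq:macdonald}. The class of $R_{\{u,v\}}$ restricts to $k_u\eta$ on this factor, and the classes of the other $R_e$ restrict to zero. So this factor contributes $r_v$.

The classes $[R_e]$ are restricted from $\prod_{v\in V}\Sym^{k_v}\Sigma$. Hence the intersection numbers of a sphere in $F_{\Gamma_1}(\Sigma)$ depend only on its class in $\pi_2(\Sigma^{V_1})$. If $g\geq1$, they vanish. If $g=0$, a sphere of multidegree $(m_v)_{v\in V_1}$ contributes $\sum m_vr_v$. It avoids the diagonal attached to each edge $\{u,v\}$ of $\Gamma_1$, which forces $m_u+m_v=0$. The solutions of these equations are generated by the vectors equal to $\pm1$ on the parts $W_\pm$ of one bipartite component, and to $0$ elsewhere. Each of them is realised, by placing $W_+$ at a variable point of $\Sp^2$ and $W_-$ at its antipode.
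\end{proof}

The last step compares the complement of a divisor with a torus bundle. This is a classical device; compare~\cite{Nori}.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
The map $\pi_1C\to\pi_1\overline C$ is surjective, and its kernel $Z'$ is normally generated by meridians. By Lemma~\ref{lem:meridian}, $Z'$ is a central quotient of $\Z^{\mathcal E}$. A sphere in $\overline C$ can be made transverse to the smooth part of $\bigcup R_e$ and disjoint from its singular part. Removing small discs around the intersection points, we see that its vector of intersection numbers vanishes in $Z'$. By Lemma~\ref{lem:spheres}, we get a surjection $Z_k\to Z'$.

Let $Q\to\overline C$ be the principal $(\C^*)^{\mathcal E}$-bundle associated with the line bundles $\mathcal O(R_e)$. By Lemma~\ref{lem:spheres} and the long exact sequence of this bundle, $\pi_1Q$ is a central extension of $\pi_1\overline C$ by $Z_k$. Its class pulls back to the image of the Chern class of $Q$, which is $\sum_e[R_e]\otimes b_e$. This determines the class, since $H^2(\pi_1\overline C;Z_k)$ injects into $H^2(\overline C;Z_k)$.

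The canonical sections of the $\mathcal O(R_e)$ define a map $C\to Q$ over $\overline C$, which sends a meridian of $R_e$ to the loop $b_e$ of the fibre. The composite $Z_k\to Z'\to Z_k$ is thus the identity. So $Z'\cong Z_k$, and $\pi_1C\to\pi_1Q$ is an isomorphism.
\end{proof}

\subsection{Positive genus}

\begin{corollary}\label{cor:positive}
If $g\geq1$, there is a central extension $N$ of $H^V$ by $Z_k$ such that
\[
\DB_k(\Sigma,\Gamma)\cong\Big(\varprojlim_{K\in\Delta(\Gamma_1)}\PB_K(\Sigma)\Big)\times_{H^{V_1}}N.
\]
\end{corollary}

\begin{proof}
Let $M=\prod_{v\in V}\Sym^{k_v}\Sigma$. The class in Theorem~\ref{thm:central} is the restriction of a class $c\in H^2(M;Z_k)=\Hom(H_2M,Z_k)$, given by the same formula. Consider the map $H_2M\to H_2(H^V)$. In the K\"unneth decomposition, it is an isomorphism on the mixed terms $H\otimes H$. For $v\in V_1$, it is the split injection $H_2\Sigma\to\Lambda^2H$. For $v\in V_2$, it is the second projection in~\eqref{eq:macdonald}, whose kernel is killed by $c$ because $r_v=0$ in $Z_k$. Hence $c$ comes from $H^2(H^V;Z_k)$. Let $N$ be a corresponding extension. Then $\DB_k(\Sigma,\Gamma)$ is the pullback of $N$ along $\PB_{\Gamma_1}(\Sigma)\times H^{V_2}\to H^V$, and we conclude by Corollary~\ref{cor:aspherical}.
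\end{proof}

\subsection{Genus zero}

\begin{corollary}\label{cor:zero}
If $g=0$, there is a surjection $\tP_{\Gamma_1}\times Z_k\to\DB_k(\Sp^2,\Gamma)$ whose kernel meets the commutator subgroup trivially.
\end{corollary}

\begin{proof}
Map $Y_{\Gamma_1}$ to $\overline C$, keeping the divisors $D_v$ fixed for $v\in V_2$. Each $\mathcal O(R_e)$ pulls back to a trivial bundle, since line bundles on $\C P^1$ become trivial on $\C^2-\{0\}$. So this map lifts to $Q$, and we obtain a morphism $\varphi\colon\tP_{\Gamma_1}\to\DB_k(\Sp^2,\Gamma)$ lifting the projection onto $\PB_{\Gamma_1}(\Sp^2)$. Then $(a,z)\mapsto\varphi(a)z$ is a surjective morphism. If $(a,z)$ lies in its kernel, then $a\in T_{\Gamma_1}$. If it also lies in the commutator subgroup, then $z=0$, and $a=1$ by Lemma~\ref{lem:twists}.
\end{proof}

\section{The lower central series}

The last theorem follows quickly from Corollary~\ref{cor:positive} in positive genus. The sphere requires two further propositions, and we assemble the proof after them.

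\begin{theorem}\label{thm:LCS}
Every divisor braid group $\DB_k(\Sigma,\Gamma)$ is residually nilpotent. Moreover:
\begin{itemize}
\item under the conditions of Table~\ref{table}, it is nilpotent of class at most $2$, with the commutator subgroup given there;
\item otherwise, it surjects onto a free group of rank $2$, and its lower central series does not stop.
\end{itemize}
\end{theorem}

\subsection{The sphere: small cliques}

\begin{proposition}\label{prop:small}
If $\Gamma$ has no clique of size $4$, then $\gamma_2\tP_\Gamma$ is central and isomorphic to $H^2(\Delta(\Gamma);\Z)$.
\end{proposition}

\begin{proof}
For $|K|=1$, the group $\tP_K$ is trivial. For $|K|=2$ or $3$, the determinants identify $Y_K/SL_2(\C)$ with $\C^*$ or $(\C^*)^3$ respectively. So the $d_e$ identify $L_\Gamma$ with the free abelian group on the edges of $\Gamma$.

On the other hand, $Y_\Gamma$ is the complement, in the simply connected manifold $(\C^2-\{0\})^V$, of one irreducible hypersurface per edge. Thus $H_1Y_\Gamma$ is generated by their meridians, which are dual to the $d_e$. Hence $\tP_\Gamma\to L_\Gamma$ is the abelianisation, and $\gamma_2\tP_\Gamma=C_\Gamma$ is central by Theorem~\ref{thm:sphere}. Finally, $C_\Gamma$ is the group of pointed homotopy classes of maps from the suspension of $|\Delta(\Gamma)|_+$ to $\Sp^3$. This suspension has dimension at most $3$, so Hopf's classification theorem gives $C_\Gamma\cong H^2(\Delta(\Gamma);\Z)$.
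\end{proof}

\subsection{The sphere: residual nilpotence}
We must show that $C_\Gamma$ survives in a nilpotent quotient. For this we use a known property of pure braid groups, whose proof we recall.

\begin{lemma}\label{lem:cohomology}
Let $G=\Z^m\times\PB_m(\C)$, and let $A$ be a finitely generated abelian group. Then $\varinjlim_cH^*(G/\gamma_cG;A)\to H^*(G;A)$ is an isomorphism.
\end{lemma}

\begin{proof}
First consider the same statement for a finitely generated free group. For $A=\Z/p$, the colimit is the continuous cohomology of a free pro-$p$ group, because a finitely generated nilpotent group has the same mod $p$ cohomology as its pro-$p$ completion. With coefficients in $\Q$, it is the cohomology of a free graded Lie algebra, by Nomizu's theorem~\cite{Nomizu}. The statement holds in both cases. As all the groups involved are of type $FP_\infty$, it follows for $A=\Z$, and then for all $A$, by the coefficient exact sequences.

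Next, let $G=F\rtimes G'$, where $F$ is finitely generated free, $G'$ acts trivially on $H_1F$, and the statement holds for $G'$. By~\cite{FR}, $G/\gamma_cG=(F/\gamma_cF)\rtimes(G'/\gamma_cG')$. Compare the colimit of the Hochschild--Serre spectral sequences
\[
H^p\big(G'/\gamma_cG';\,H^q(F/\gamma_cF;A)\big)\ \Longrightarrow\ H^{p+q}(G/\gamma_cG;A)
\]
with the spectral sequence of $G$. For $q\leq1$ and $c\geq2$, the coefficients are the trivial module $H^q(F;A)$, so the hypothesis on $G'$ applies. For $q\geq2$, the coefficients are finitely generated and have colimit zero. Each of them is therefore killed by some transition map, and the colimit of these rows vanishes. So the statement holds for $G$. The group $\Z^m\times\PB_m(\C)$ is obtained by iterating such semi-direct products.
\end{proof}

\begin{proposition}\label{prop:residual}
For every graph $\Gamma$, the group $\tP_\Gamma$ is residually nilpotent.
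\end{proposition}

\begin{proof}
The groups $\tP_K$ are residually nilpotent, by Lemma~\ref{lem:framed} and~\cite{FR,FR2}. By~\eqref{eq:framed}, so is $\tP_\Gamma/C_\Gamma$. It therefore suffices to find a nilpotent quotient of $\tP_\Gamma$ into which $C_\Gamma$ injects.

We keep the notation of the proof of Theorem~\ref{thm:sphere}, and we work with homotopy coherent diagrams indexed by $\Delta$. The diagram $B$ is equivalent to the diagram of classifying spaces of the $\tP_K$. So it maps to the diagram $B^c$ of classifying spaces of the $\tP_K/\gamma_c\tP_K$. Let $\mathcal B$ and $\mathcal B^c$ be the homotopy colimits of these diagrams. Since $\Delta$ is finite, Lemma~\ref{lem:cohomology} and the cohomology spectral sequence of a homotopy colimit give $\varinjlim_cH^*(\mathcal B^c;A)\cong H^*(\mathcal B;A)$, for every finitely generated abelian group $A$. This says that
\[
\hocolim_c\Map(\mathcal B^c,W)\longrightarrow\Map(\mathcal B,W)
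\]
is a weak equivalence for $W=K(A,j)$. Both sides preserve homotopy pullbacks in $W$. By induction on the Postnikov tower, the same holds when $W$ is the Postnikov section of $B\Sp^3$ retaining the homotopy groups up to degree $\dim\Delta+2$.

A map $\mathcal B\to W$ is the same as a morphism from $B$ to the constant diagram $W$. So, for some $c$, the morphism of diagrams $B\to B\Sp^3\to W$ factors through $B^c$. Taking homotopy limits, we get a map from~\eqref{eq:fibre} to another fibre sequence:
\[
\begin{tikzcd}
Y(\Delta)\ar[r]\ar[d]&B(\Delta)\ar[r]\ar[d]&\Map(|\Delta|,B\Sp^3)\ar[d]\\
Y'\ar[r]&B^c(\Delta)\ar[r]&\Map(|\Delta|,W).
\end{tikzcd}
\]
By the choice of $W$, the right-hand vertical map is an isomorphism on $\pi_2$, and this group is $C_\Gamma$. By Fact~\ref{fact}(4), the bottom row gives an exact sequence
\[
0\to C_\Gamma\to\pi_1Y'\to\varprojlim_{K\in\Delta}\tP_K/\gamma_c\tP_K.
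\]
The image of $\tP_\Gamma$ in $\pi_1Y'$ thus contains $C_\Gamma$ as a central subgroup, with nilpotent quotient. This image is the required nilpotent group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LCS}]
Write $G=\DB_k(\Sigma,\Gamma)$.

\emph{Residual nilpotence.} If $g\geq1$, the groups $\PB_K(\Sigma)$ are residually nilpotent~\cite{BB,BGG}. By Corollary~\ref{cor:positive}, $G$ embeds into a product of such groups and of a nilpotent group. If $g=0$, we use the following fact~\cite[Prop.~1.5]{DPS}: the quotient of a residually nilpotent group by a normal subgroup meeting $\gamma_2$ trivially is residually nilpotent. It applies by Corollary~\ref{cor:zero} and Proposition~\ref{prop:residual}.

\emph{The nilpotent cases.} If $g=0$, Corollary~\ref{cor:zero} identifies $\gamma_iG$ with $\gamma_i\tP_{\Gamma_1}$ for $i\geq2$, and we apply Proposition~\ref{prop:small}. If $g\geq1$, the conditions of Table~\ref{table} make $\PB_{\Gamma_1}(\Sigma)$ abelian. By Theorem~\ref{thm:central}, $\gamma_2G$ is then contained in the central subgroup $Z_k$. It is all of $Z_k$, because on a surface with a handle each $A_{ih}$ is a commutator of two pure braids; see for instance~\cite[\S6.2]{DPS}.

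\emph{The other cases.} For each clique $K$ of $\Gamma_1$, the group $G$ surjects onto $\PB_K(\Sigma)$. It therefore surjects onto $\PB_4(\Sp^2)$ if $g=0$, onto $\PB_2(\Sigma)$ if $g=1$, and onto $\pi_1\Sigma$ if $g\geq2$. Each of these groups has a free quotient of rank $2$: use the cross-ratio in the first case, the difference of the two points in the second, and a handlebody in the third. The lower central series of this free group does not stop, so neither does that of $G$.
\end{proof}

\begin{remark}
By Remark~\ref{rk:any} and the first line of Table~\ref{table}, every finitely generated abelian group is the commutator subgroup of some $\PB_\Gamma(\Sp^2)$. By Theorems~\ref{thm:centre} and~\ref{thm:LCS}, for $n\geq4$ the group $\pi_n(\Sp^2)$ embeds into a quotient of $\PB_{O_n}(\Sp^2)$ by a term of its lower central series. So the successive quotients of that series contain $p$-torsion for every prime $p$ dividing the order of $\pi_n(\Sp^2)$.
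\end{remark}

\end{document}
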